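\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\erf}{erf}

\title{A Shortcut in the Quest for Knowledge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which gaps in knowledge attract researchers, and when should a funder open such a
gap on purpose? Carnehl and Schneider (2025) answer both questions in a model of
search on a Brownian path. We give a short proof of their characterization of the
researcher's choice and of their moonshot theorem, without changing the model. The
proof describes a question by its benefits per unit of variance. One application of
the inequality of arithmetic and geometric means and one of log-concavity then
determine when the researcher splits a gap in the middle. A bound on continuation
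values reduces all moonshots to those that a single researcher can complete. No
step relies on a numerical solution.
\end{abstract}

\section{Introduction}

In a talk on how to do research, Richard \citet{Hamming} warned against ranking
problems by their consequences alone: one must also have a way to attack them.
\citet{CS}, henceforth CS, build a model in which existing knowledge determines both
what an answer is worth and how hard it is to find. Their central results are a
characterization of the researcher's choice (their Propositions 3 and 4) and, building
on it, a theorem on the value of moonshots (their Proposition 6).\footnote{Numbering
and descriptions of proofs refer to the arXiv version of CS, 2102.13434.}

The statements are simple, but the proofs are long. They use eighteen lemmata in the
appendix and twelve in an online appendix. The hardest step shows that a researcher
abandons the midpoint of a gap once and for all as the gap widens. CS establish it,
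separately for free and for costly research, by signing the second derivatives of two
implicitly defined value functions. In this paper, we prove Propositions 1--6 of CS
from scratch, using two ideas.

The first idea is to describe a question by its \emph{yield}, the ratio of its benefits
to its variance. The researcher's payoff is the variance times a log-concave function
of the yield. The midpoint of a gap has the largest variance, so another question can
compete only through a higher yield. That advantage in yield has a product form, which
shows at sight that it grows with the gap. Free and costly research are covered by the
same argument.

The second idea concerns moonshots. CS compare one moonshot with the myopic choice at
numerically solved parameter values. A threshold in the discount factor also requires
control of all other moonshots, including those that start long research cycles. We
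show that if no short moonshot pays, then none does. For short moonshots, the threshold
can be read off a one-line formula.

The shorter route also gives slightly more. We locate the cutoffs more tightly, obtain
the threshold in patience for every positive cost of research, and show that a patient
designer launches a moonshot however small that cost is.

\paragraph{Related Literature.}
The model and the results we reprove are due to CS, who build on the Brownian framework
of \citet{Callander}. We also take several elementary steps from their proofs and
rederive them here: the decomposition of value into areas, the first-order conditions
at the frontier, the dominance argument for very long areas, the location of peak
output, and the use of a moonshot of length $6q$ as a test case.

Closest in purpose is \citet{Gans26}, who gains tractability by studying a simplified
version of the model. He shows that, in a costless two-period benchmark, a planner never
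expands knowledge in order to deepen it later. \citet{Gans25} applies the framework to
artificial intelligence. We keep the original model and simplify the argument instead.
We know of no proof of the full results other than that of CS.

Our tools are standard. The main comparison is a single-crossing argument in the spirit
of \citet{MS}, and the bound on continuation values is the verification argument of
positive dynamic programming \citep{Blackwell}. We prove what we need of both.

\section{The Model}

\paragraph{Knowledge.}
Questions are real numbers, and their answers follow a standard Brownian motion.
Finitely many answers are known. The known questions cut the line into \emph{areas}, two
of which have infinite length. Consider a question in an area of length $X$ at distance
$d\le X/2$ from the nearest known question. The conditional variance of its answer is
\[
\sigma^2(d;X)=\frac{d(X-d)}{X},\qquad \sigma^2(d;\infty)=d .
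\]
The value of knowledge is the integral of $(1-\sigma^2/q)_+$ over all questions, where
$q>0$ and $a_+:=\max\{a,0\}$. The \emph{benefits} $V(d;X)$ of a discovery are the
increase in that value. A discovery \emph{expands} knowledge if $X=\infty$ and
\emph{deepens} it otherwise.

Measuring lengths in units of $q$ divides all variances and payoffs by $q$ and changes
no probability. We therefore set $q=1$.

\paragraph{Researcher.}
A researcher chooses an area, a distance $d$ (\emph{novelty}), and a success probability
$\rho$ (\emph{output}) to maximize
\[
\rho V(d;X)-\eta\,c(\rho)\,\sigma^2(d;X),\qquad c(\rho):=\big(\erf^{-1}(\rho)\big)^2 .
\]
The cost parameter is $\eta\ge0$. If $\eta=0$, even $\rho=1$ is free. We write
$d^\eta(X)$ and $\rho^\eta(X)$ for an optimal choice within an area of length $X$, and
$U(X)$ for the resulting payoff. Thus $d^0(X)$ maximizes the benefits. A question is
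\emph{off-center} if $d<X/2<\infty$. When indifferent, the researcher prefers the
midpoint to an off-center question, and deepening to expanding. Our statements hold
however other ties are broken.

\section{The Benefits of Discovery}

For $x>0$, define
\[
\tau(x):=\sqrt{(1-4/x)_+},\qquad
g(x):=\frac{x^2\tau^3}{6}=\frac{\sqrt{x}\,(x-4)_+^{3/2}}{6},\qquad
v(x):=x-\frac{x^2}{6}+g(x).
\]

\begin{proposition}[CS, Proposition 1]\label{p:value}
A bounded area of length $x$ has value $v(x)$. Hence $V(d;\infty)=v(d)$ and, for
$X<\infty$, $V(d;X)=v(d)+v(X-d)-v(X)$. Both are positive for $d>0$.
\end{proposition}

Differentiating gives $g'(x)=(x-1)\tau/3$. Using $x=4/(1-\tau^2)$ for $x\ge4$, we obtain
\[
v'(x)=1-\frac x3\quad\text{for }x\le4,\qquad
v'(x)=-\frac{(1-\tau)^2}{3(1+\tau)}\quad\text{for }x\ge4 .
\]
Three properties follow.
\begin{enumerate}
\item[(V1)] $v$ rises to $v(3)=3/2$ and strictly falls thereafter. It is strictly convex
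on $[4,\infty)$.
\item[(V2)] $v'(x)>-1/6$ whenever $\tau(x)>1/4$, because the slope at $\tau=1/4$ is
$-3/20$.
\item[(V3)] $v'(y)<v'(x)$ whenever $7/2\le y<x$ and $x\ge7$. For $y\ge4$ this is
convexity. For $y\le 4$, (V2) gives $v'(y)\le-1/6<v'(x)$.
\end{enumerate}

\section{The Researcher}

\subsection{Yield and Effort}

Call $z:=V/\sigma^2$ the \emph{yield} of a question. Let
$\Pi(z):=\max_\rho\{\rho z-\eta c(\rho)\}$, with maximizer $r(z)$. On any given question,
the researcher's optimal output is $r(z)$ and her payoff is
\[
\sigma^2\,\Pi(z).
\]

\begin{lemma}\label{l:effort}
On $(0,\infty)$, $\Pi$ is positive, strictly increasing, and log-concave, and
$\Pi(z)/z^2$ is nonincreasing. If $\eta=0$, then $r=1$. If $\eta>0$, then $r$ is strictly
increasing, takes values in $(0,1)$, and solves $\eta c'(r(z))=z$.
\end{lemma}

Because output is positive, a question \emph{dominates} another, that is, pays strictly
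more, if it has strictly higher benefits and no higher variance. If $\eta>0$, strictly
lower variance and no lower benefits also suffice.

\subsection{Novelty and Output}

\paragraph{Within an area.}
The first result describes the choice of question in a given area.

\begin{proposition}[CS, Propositions 2 and 3]\label{p:within}
Let $\eta\ge0$.
\begin{enumerate}
\item The optimal expansion $(d^\eta(\infty),\rho^\eta(\infty))$ is unique. It equals
$(3,1)$ if $\eta=0$ and lies in $(2,3)\times(0,1)$ if $\eta>0$. Both coordinates strictly
decrease in $\eta$.
\item There is a cutoff $\tilde X^\eta\in(7,8)$ such that the midpoint is optimal if and
only if $X\le\tilde X^\eta$. Every off-center optimum has $d<7/2$. If $\eta=0$, it also
has $d>3$.
\item If $\eta>0$, then $\rho^\eta(X)\in(0,1)$ and $\tilde X^\eta<\tilde X^0$. Moreover,
$d^\eta(X)=d^0(X)$ for $X\le\tilde X^\eta$, and $d^\eta(X)<d^0(X)$ for
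$\tilde X^\eta<X\le\infty$.
\end{enumerate}
\end{proposition}

To see why a cutoff exists, fix the relative position of an off-center question and
stretch the area. The question's variance remains a fixed fraction of the midpoint's. If
its yield exceeds the midpoint's, that excess grows, while the midpoint's own yield
falls. By log-concavity, both changes favor the off-center question.

\paragraph{Across areas.}
Let $\dot X:=8\cos(\pi/18)/\sqrt3\approx4.55$.

\begin{proposition}[CS, Propositions 2 and 4]\label{p:across}
For every $\eta\ge0$, there are cutoffs
\[
3<\hat X^\eta<\dot X<\check X^\eta<7<\tilde X^\eta<8
\]
with the following properties.
\begin{enumerate}
\item The researcher expands knowledge if and only if every bounded area is shorter than
$\hat X^\eta$. If $\eta>0$, then $\hat X^\eta<\hat X^0$.
\item Novelty is nonmonotone in $X$, with its unique global maximum at $\tilde X^\eta$.
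If $\eta>0$, output is nonmonotone in $X$, with its unique global maximum at $\dot X$.
\item $U$ strictly increases on $(0,\check X^\eta]$ and strictly decreases on
$[\check X^\eta,\infty)$.
\end{enumerate}
\end{proposition}

The ordering of the two peaks has a simple source. Output depends on the yield alone.
The payoff also scales with the variance, so it is still rising when the yield peaks.

\section{The Evolution of Knowledge and Moonshots}

\subsection{Sequential Research}

Initially, one answer is known. In each period, a new researcher solves the problem
above, and her discovery, if any, is added to knowledge. As in CS, researchers are
identical and condition only on current knowledge. A failed search is therefore repeated
forever, and no further discovery occurs. Knowledge is \emph{dense} if every bounded area
is shorter than $\hat X^\eta$.

\begin{proposition}[CS, Proposition 5]\label{p:ladder}
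For every $\eta\ge0$, knowledge is dense in all periods. Each researcher attempts to
expand it by $d^\eta(\infty)\in(2,3]$, choosing the probability $\rho^\eta(\infty)$. Both
quantities strictly decrease in $\eta$.
\end{proposition}

\subsection{Moonshots}

A designer with discount factor $\delta\in[0,1)$ maximizes the expected discounted sum of
the end-of-period values of knowledge. He ignores research costs, which is the case
$\alpha=0$ of CS. In the first period, he reveals the answer at a distance $D$ of his
choice at no cost. Researchers take over from the second period onward. A
\emph{moonshot} is a distance $D>3$. The designer \emph{launches a moonshot} if some
moonshot is strictly better than every $D\le3$.

\begin{proposition}[CS, Proposition 6]\label{p:moon}
\leavevmode
\begin{enumerate}
\item For every $\eta>0$, there is a threshold $\underline\delta(\eta)\in[0,1]$ such that
the designer launches a moonshot if and only if $\delta>\underline\delta(\eta)$.
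\item There is $\overline\eta\in(0,\infty)$ such that $\underline\delta(\eta)<1$ for all
$\eta\in(0,\overline\eta)$.
\item If $\eta=0$ or $\eta$ is sufficiently large, every moonshot is strictly worse than
$D=3$ for every $\delta$.
\end{enumerate}
\end{proposition}

CS state the first two claims for $\eta$ in some interval
$(\underline\eta,\overline\eta)$ with $\underline\eta>0$. Any
$\underline\eta\in(0,\overline\eta)$ will do.

The proof turns on the moonshot of length $6$. A longer area is worth less while it
remains open, and research in it succeeds less often. Nor can one discovery split it into
better pieces than two areas of length $3$. Long moonshots therefore cannot pay unless a
short one does.

\section{Final Remarks}

The Gaussian cost function enters the proofs in three places. Its convex marginal cost
gives Lemma~\ref{l:effort}. Its increasing elasticity gives the comparative statics at the
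frontier. Its tail behavior shows that moonshots pay when costs are small. The rest
follows from the shape of $v$, which suggests where to start when adapting the model to
other search technologies. We have not revisited Proposition 7 of CS, on repeated
interventions, which the results above do not use.

\appendix
\section{Proofs}

\subsection{Proof of Proposition \ref{p:value}}

Without truncation, an area of length $x$ is worth
$\int_0^x(1-s(x-s)/x)\,ds=x-x^2/6$. Truncation adds back the parabolic segment on which
the variance exceeds one. That segment has base $x\tau$ and height $x\tau^2/4$, and hence
area $\frac23\cdot x\tau\cdot x\tau^2/4=g(x)$. Each unbounded area is always worth $1/2$.
Expanding thus adds an area of length $d$, and deepening replaces an area of length $X$
by areas of lengths $d$ and $X-d$. Positivity follows because
$v(x)/x=\int_0^1(1-xu(1-u))_+\,du$ is positive and strictly decreasing. \qed

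\subsection{Proof of Lemma \ref{l:effort}}

If $\eta=0$, then $\Pi(z)=z$ and all claims are immediate. Let $\eta>0$ and write
$\iota=\erf^{-1}(\rho)$, an increasing convex function of $\rho\in[0,1)$. Then
$c'(\rho)=\sqrt\pi\,\iota e^{\iota^2}$ is a product of nonnegative increasing convex
functions. It is thus convex, and it rises strictly from $0$ to $\infty$. Hence
$r(z)=(c')^{-1}(z/\eta)$ is strictly increasing and concave with $r(0)=0$, so $r(z)/z$ is
nonincreasing. By the envelope theorem, $\Pi(z)=z\int_0^1r(uz)\,du$. Therefore $\Pi(z)/z$
is increasing, $\Pi(z)/z^2$ is nonincreasing, and
$\Pi'/\Pi=(r(z)/z)\big/(\Pi(z)/z)$ is decreasing. \qed

\subsection{Proof of Proposition \ref{p:within}}

An optimal distance exists by continuity: $d$ ranges over $[0,X/2]$, and when $X=\infty$,
(V1) shows that $d=3$ dominates every $d>3$. Any optimal distance is positive, because
$d=0$ pays nothing.

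\paragraph{Step 1. The frontier.}
For $\eta=0$, apply (V1). For $\eta>0$, the optimum has $d<3$ because $v'(3)=0$. It thus
satisfies $1-d/6=\eta c'(\rho)$ and $1-d/3=\eta c(\rho)/\rho$. In terms of the elasticity
\[
E(\rho):=\frac{\rho c'(\rho)}{c(\rho)}
=\frac{\sqrt\pi\,e^{\iota^2}\erf(\iota)}{\iota}
=2\int_0^1e^{\iota^2(1-u^2)}\,du ,
\]
these two conditions read
\[
d=3-\frac{3}{2E(\rho)-1},\qquad \eta\,c'(\rho)\Big(2-\frac1{E(\rho)}\Big)=1 .
\]
The integral shows that $E$ exceeds $2$ and strictly increases. The second equation
therefore determines $\rho$ uniquely, and $\rho$ strictly decreases in $\eta$. By the
first, $d$ lies in $(2,3)$ and also strictly decreases in $\eta$. This proves part 1.

\paragraph{Step 2. Long areas.}
If $X>8$, strict convexity of $v$ on $[4,\infty)$ shows that $d=4$ dominates every
$d\in(4,X/2]$. If $X=8$, then $d=3$ dominates the midpoint, because
$v(3)+v(5)=\frac32+\frac{5+\sqrt5}{6}>\frac83=2v(4)$. Hence every optimum has $d\le4$, and
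the midpoint is not optimal for $X\ge8$.

\paragraph{Step 3. Yields.}
Let $X\le8$ and $b:=X-d$. As $g(d)=0$, we have $V=db/3+g(b)-g(X)$. The yield of the
midpoint and its derivative are
\begin{equation}\label{e:m}
m(X):=\frac X3-\frac{4g(X)}X,\qquad m'(X)=\frac{1-3\tau+\tau^3}{3},\qquad \tau=\tau(X).
\end{equation}
So $m$ is concave. Its unique peak is at $\tau=2\sin(\pi/18)$, that is, at $X=\dot X$.
The signs of $m'$ at $\tau=1/3$ and $\tau=1/2$ give $9/2<\dot X<16/3$.

Now write $b=\beta X$ with $\beta=(1+\lambda)/2$ and $\lambda\in[0,1)$, so that
$\sigma^2=(1-\lambda^2)X/4$. The yield is $X/3-(g(X)-g(b))/\sigma^2=m(X)+\Delta$. Here
$\Delta=0$ for $X\le4$, and for $X>4$,
\begin{equation}\label{e:Delta}
\Delta=\frac{4g(X)}{X}\cdot\frac{g(b)/g(X)-\lambda^2}{1-\lambda^2},\qquad
\frac{g(b)}{g(X)}=\sqrt{\beta y^3},\qquad
y:=\Big(\beta-\frac{4(1-\beta)}{X-4}\Big)_+ .
\end{equation}
Fix $\lambda$. The first factor of $\Delta$ is positive and strictly increasing in $X$,
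and the second is nondecreasing. At $X=7$, either $y=0$ or $\beta+3y=4\lambda$. In both
cases $\beta y^3\le\lambda^4$, in the latter by the inequality of arithmetic and geometric
means. Hence
\begin{equation}\label{e:cross}
\Delta\le0\text{ for }X\le7,\qquad\text{and once }\Delta>0,\text{ it strictly increases
in }X.
\end{equation}

\paragraph{Step 4. Single crossing.}
For $X\le8$ and $\lambda>0$, the off-center payoff relative to the midpoint's is
\[
Q(\lambda,X)=(1-\lambda^2)\,\frac{\Pi(m(X)+\Delta)}{\Pi(m(X))}.
\]
Suppose $Q(\lambda,X)\ge1$. Then $\Delta>0$, so $X>7$ by \eqref{e:cross} and $b>4$ by
\eqref{e:Delta}. As $X$ grows further, $\Delta$ strictly rises and $m$ falls. The first
change strictly raises $Q$. The second weakly raises it, because $\Pi$ is log-concave.
Thus $Q(\lambda,X')>1$ for all $X'\in(X,8]$.

The set of lengths at which the midpoint is optimal is closed. By what we just showed and
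Step 2, it is an interval $(0,\tilde X^\eta]$ with $7\le\tilde X^\eta<8$. Moreover, every
off-center optimum has $X>7$ and $b>4$; both are automatic if $X>8$. Taking a limit point
of optima as $X\downarrow\tilde X^\eta$ gives an optimum at $\tilde X^\eta$ with
$b\ge4>\tilde X^\eta/2$. So an off-center question ties with the midpoint at
$\tilde X^\eta$, and $\tilde X^\eta>7$.

\paragraph{Step 5. Off-center optima.}
Let $(d,\rho)$ be an off-center optimum, so that $d\le4<b$ and $X>7$. Put $h:=X/2-d$ and
$\kappa:=\frac13-\frac{\eta c(\rho)}{\rho X}\le\frac13$. For fixed $\rho$, the payoff
divided by $\rho$ equals a constant plus $g(X/2+h)+g(X/2-h)-\kappa h^2$. Since
$g(d)=g'(d)=0$, the first-order condition and the comparison with $h=0$ give
\[
g'(b)=2\kappa h,\qquad g(b)\ge\kappa h^2 .
\]
Hence $\kappa>0$ and $g'(b)^2\le\frac43g(b)$. Substituting $g'(b)=(b-1)\tau/3$ and
$g(b)=b^2\tau^3/6$ yields $\tau(b)\ge\frac12(1-1/b)^2>\frac14$. By (V2), $v'>-1/6$ on
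$[b,\infty)$.

Next, $g'(b)\le 2h/3=(b-d)/3$ is equivalent to $d\le3-3v'(b)$. So $d<7/2$. If $\eta=0$,
equality holds and $d=3-3v'(b)>3$. This proves part 2. For later use, note that
$V<v(d)+d/6=d(7-d)/6$ and $\sigma^2>d(7-d)/7$. Therefore
\begin{equation}\label{e:yield}
\text{every off-center optimum has yield }z<\frac76<2-\frac{4}{3\sqrt3}=m(6).
\end{equation}

\paragraph{Step 6. The effect of costs.}
Let $\eta>0$. Lemma~\ref{l:effort} gives $\rho^\eta(X)\in(0,1)$. At $\tilde X^0$, Step 4
provides an off-center question with the same benefits as the midpoint. It has lower
variance and thus dominates the midpoint, so $\tilde X^\eta<\tilde X^0$. For
$X\le\tilde X^\eta$, both $d^\eta(X)$ and $d^0(X)$ equal $X/2$.

For $X>\tilde X^\eta$, we have $d^\eta(X)<X/2$. Any distance above $d^0(X)$ is dominated
by $d^0(X)$. If $d^\eta(X)=d^0(X)$, then marginal benefits vanish at this distance while
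the marginal cost of distance is positive, which contradicts optimality. Hence
$d^\eta(X)<d^0(X)$. \qed

\subsection{Proof of Proposition \ref{p:across}}

\paragraph{Step 1. The payoff.}
On $(0,\tilde X^\eta]$, we have $U(X)=\frac X4\Pi(m(X))$. This function is strictly
log-concave, because $m$ is positive and concave and $\Pi$ is increasing and log-concave.
As $m'(\dot X)=0$, we have $U'(\dot X)>0$. By the envelope theorem and (V3),
\[
U'(7)=\rho\,\big(v'(7/2)-v'(7)\big)-\eta c(\rho)/4<0,\qquad\rho=\rho^\eta(7).
\]
So $U$ has a single peak $\check X^\eta\in(\dot X,7)$ on $(0,\tilde X^\eta]$.

Now let $\tilde X^\eta\le X<X'<\infty$, and let $d<7/2$ be optimal at $X'$. For $x\ge7$,
the variance $\sigma^2(d;x)$ increases in $x$, while
$\partial V(d;x)/\partial x=v'(x-d)-v'(x)<0$ by (V3). The distance $d$ thus pays strictly
more at $X$ than at $X'$, so $U(X)>U(X')$. This proves part 3.

\paragraph{Step 2. Novelty and output.}
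Novelty equals $X/2$ up to $\tilde X^\eta$ and is below $7/2<\tilde X^\eta/2$ thereafter.
The yield equals $m(X)$ up to $\tilde X^\eta$. Thereafter it is below $m(6)<m(\dot X)$, by
\eqref{e:yield} for bounded areas and because $1-d/6<1$ at the frontier. Output is $r$ of
the yield, so part 2 follows.

\paragraph{Step 3. Expanding or deepening.}
Let $d_*:=d^\eta(\infty)\le3$. For $7\le X<\infty$, (V1) gives $V(d_*;X)>v(d_*)$, and
$\sigma^2(d_*;X)<d_*$. Hence $U(X)>U(\infty)$. Also, $U(X)\to0<U(\infty)$ as $X\to0$. By
Step 1, $U$ crosses the level $U(\infty)$ exactly once, from below. Call the crossing
point $\hat X^\eta$.

For a lower bound, take $X=32^{1/3}\in(3,4)$. Since $\Pi(z)/z^2$ is nonincreasing,
\[
U(X)=\frac X4\,\Pi\Big(\frac X3\Big)\le\frac{X^3}{16}\,\Pi\Big(\frac23\Big)
=2\,\Pi\Big(\frac23\Big).
\]
The last term is the payoff from expanding by $d=2$. Hence
\begin{equation}\label{e:hat}
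\hat X^\eta\ge32^{1/3}>3\qquad\text{for every }\eta\ge0 .
\end{equation}

For an upper bound, $V(9/4;9/2)=25/16>3/2$ gives $\hat X^0<9/2<\dot X$. The midpoint of an
area of length $\hat X^0$ has benefits $3/2\ge v(d_*)$ and variance below $9/8<d_*$. If
$\eta>0$, it dominates the best expansion, so $\hat X^\eta<\hat X^0$. \qed

\subsection{Proof of Proposition \ref{p:ladder}}

Initial knowledge is dense. A researcher facing dense knowledge expands it, and any area
she creates has length $d^\eta(\infty)\le3<\hat X^\eta$. Knowledge thus remains dense. The
other claims are part 1 of Proposition~\ref{p:within}. \qed

\subsection{Proof of Proposition \ref{p:moon}}

Write $(d_*,\rho_*)$ for the optimal expansion and $v_*:=v(d_*)$. Let $B(\mathcal F)$ be
the expected discounted sum of the benefits of all future discoveries when researchers
take over knowledge $\mathcal F$ in the next period. For dense knowledge, it equals
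\[
A:=\frac{\delta\rho_*v_*}{1-\delta\rho_*},\qquad\text{which satisfies }
A=\delta\rho_*(v_*+A).
\]
Let $\mathcal F_D$ be knowledge after the designer's move. Discoveries are permanent, so
his payoff is a constant plus $J(D)/(1-\delta)$, where $J(D):=v(D)+B(\mathcal F_D)$.

If $D<\hat X^\eta$, then $J(D)=v(D)+A$. Among these distances, which include all $D\le3$,
the unique best is $D=3$, with $J(3)=3/2+A$. Call $D$ \emph{profitable} if $J(D)>J(3)$.
The designer launches a moonshot if and only if some $D$ is profitable.

\paragraph{Step 1. Short moonshots.}
If $\hat X^\eta\le D\le6$, the next researcher chooses the midpoint, and her success makes
knowledge dense. With $\rho_D:=r(m(D))$ and $V_D:=V(D/2;D)$, we have
$J(D)=v(D)+\delta\rho_D(V_D+A)$. Therefore
\begin{equation}\label{e:gain}
J(D)-J(3)=-\Big(\frac32-v(D)\Big)
+\delta\Big[\rho_DV_D-\rho_*v_*+(\rho_D-\rho_*)A\Big].
\end{equation}
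By concavity, $m(D)\ge\min\{m(3),m(6)\}=1$, while the yield at the frontier is
$1-d_*/6<2/3$. So $\rho_D\ge r(1)\ge r(2/3)\ge\rho_*$, and the bracket is nondecreasing in
$\delta$. If $D$ is profitable, the bracket is positive, and $D$ remains profitable at
every larger $\delta$. By continuity, the set of discount factors at which some $D\le6$ is
profitable is open. It excludes $0$. It is thus an interval $(\underline\delta(\eta),1)$,
which is empty if $\underline\delta(\eta)=1$.

\paragraph{Step 2. Long moonshots.}
Suppose that no $D\le6$ is profitable. We show that no $D$ is. Let $\ell(x):=3/2-v(x)$ for
$x>3$ and $\ell(x):=0$ otherwise, so that $0\le\ell\le3/2-v$. Define
\[
\Psi(\mathcal F):=A+\sum_i\ell(X_i),
\]
where the sum runs over the lengths of the bounded areas of $\mathcal F$. Suppose the
researcher facing $\mathcal F$ chooses output $\rho$ and a question with benefits $V$, and
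that success leads to $\mathcal F'$. We claim that
\begin{equation}\label{e:super}
\delta\rho\,\big(V+\Psi(\mathcal F')\big)\le\Psi(\mathcal F).
\end{equation}
Because $\delta\rho\le1$, we may ignore the areas she leaves untouched. There are three
cases.
\begin{itemize}
\item She expands. Then $\ell(d_*)=0$, and \eqref{e:super} reduces to
$\delta\rho_*(v_*+A)=A$.
\item She deepens in an area of length $X\le6$. Both halves have $\ell=0$, and
\eqref{e:super} reduces to $J(X)\le J(3)$, which we assumed.
\item She deepens in an area of length $X>6$. Then $V+\ell(d)+\ell(X-d)\le3-v(X)$. Also,
$v(X)<v(6)$ by (V1), and $\rho\le\rho_6$ by \eqref{e:m} and \eqref{e:yield}. Hence
\[
v(X)+\delta\rho\,\big(3-v(X)+A\big)\le v(6)+\delta\rho_6\big(3-v(6)+A\big)
=J(6)\le\frac32+A .
\]
Subtracting $v(X)$ gives \eqref{e:super}.
\end{itemize}
Iterating \eqref{e:super} and using $\Psi\ge0$ shows that $\Psi(\mathcal F)$ bounds every
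partial sum of $B(\mathcal F)$. So $B\le\Psi$, and $J(D)\le v(D)+\ell(D)+A=J(3)$ for all
$D>3$. Together with Step 1, this proves part 1.

\paragraph{Step 3. Small costs.}
For $\eta>0$, the right-hand side of \eqref{e:gain} extends continuously to $\delta=1$.
Take $D=6$. Then $V_6=3/2+\ell(6)$ and $\ell(6)=3/2-2/\sqrt3<1/2$. As $v_*\le3/2$ and
$\rho_6\ge\rho_*$, the value of \eqref{e:gain} at $\delta=1$ is at least
\[
\frac32(\rho_6-\rho_*)-\frac12(1-\rho_6)
\;\ge\;\frac32\big(1-r(2/3)\big)-2\big(1-r(1)\big).
\]
The Gaussian tail satisfies $\sqrt\pi\,\iota e^{\iota^2}(1-\erf\iota)\to1$ as
$\iota\to\infty$ \citep[7.1.23]{AS}. That is, $(1-\rho)c'(\rho)\to1$ as $\rho\to1$. Since
$\eta c'(r(z))=z$, it follows that $(1-r(z))/\eta\to1/z$ as $\eta\to0$. Divided by $\eta$,
our lower bound thus tends to $9/4-2>0$. For all small $\eta>0$, the moonshot $D=6$ is
therefore profitable when $\delta$ is close to $1$. This proves part 2.

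\paragraph{Step 4. Zero and large costs.}
After $n$ discoveries there are $n$ bounded areas, each worth at most $3/2$. If $\eta=0$,
choosing $D=3$ attains this bound in every period, whereas a moonshot falls short of it in
the first.

Finally, let $\eta\to\infty$. No discovery has benefits above $3$, and no researcher's
output exceeds $\bar\rho:=r(m(\dot X))$, which tends to $0$. A moonshot shorter than
$\hat X^\eta$ is strictly worse than $D=3$. For any other moonshot, \eqref{e:hat} gives
\[
J(D)\le v\big(32^{1/3}\big)+\frac{3\bar\rho}{1-\bar\rho}<\frac32\le J(3)
\]
once $\eta$ is large, uniformly in $D$ and $\delta$. This proves part 3. \qed

\end{document}
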